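\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sign}{\operatorname{sign}}

\title{Which estimators are robustifications?\\ Universality of robust linear and matrix regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minimizing a regression loss against the worst perturbation of the data matrix is commonly regarded as convex regularization in another form. We determine which estimators this \emph{robustification} can produce when the uncertainty set is left free. The class is far larger than that of convex regularization.
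\begin{enumerate}[(a)]
\item For the $\ell_p$ loss with $1<p<\infty$, an estimator of the slopes is a limit of robustifications if and only if it is scale equivariant. This fails for $p\in\{1,\infty\}$.
\item For least squares with any design and bounded signal-to-noise ratio, robustification over a norm ball matches the prediction risk of every scale-equivariant estimator to within $(\frac32+\eps)\sigma^2$. Convex regularization can lose a constant times $d\sigma^2$, where $d$ is the rank of the design.
\item Explicit uncertainty sets give best subset selection in the limit, and give Principal Component Analysis exactly whenever there is a prescribed spectral gap.
\end{enumerate}
\end{abstract}

\section{Introduction}

A regression can be protected against overfitting by adding a penalty to the loss, or by letting an adversary perturb the data matrix. The second approach is the convex problem
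\begin{equation}\label{rob}
\min_{\beta\in\R^n}\ \max_{\Delta\in\U}\ g\big(y-(X+\Delta)\beta\big),
\end{equation}
where $g$ is a norm and $\U$ is an uncertainty set. For familiar choices of $\U$ it reduces to ridge regression or the Lasso \cite{EL,XCM,BEN}.

Bertsimas and Copenhaver \cite{BC} examined how far this correspondence goes. For several families of norm balls $\U$ they found exactly when the objective in \eqref{rob} is a loss plus a penalty. In the remaining cases they bounded it between two penalized objectives. They also proposed the choice of $\U$ as a principled way to design estimators. That proposal raises two questions. Which estimators can be designed in this way? And does robustification gain anything statistically over regularization?

We answer both questions in the model \eqref{rob}. Our contributions are the following.
\begin{enumerate}
\item We characterize the limits of robust estimators. Solutions of \eqref{rob} scale with $y$. For smooth, strictly convex losses this is the \emph{only} restriction on the coefficients other than the intercept (Theorem \ref{main}). For least squares, norm balls already give every scale-equivariant estimator that satisfies one shrinkage inequality. This covers best subset selection, stepwise regression and nonconvex penalties.

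\item We show that robust least squares is minimax up to an additive $\frac32\sigma^2$, for every design and every bounded symmetric set of signal-to-noise vectors (Theorem \ref{risk} and Corollary \ref{minimax}). In contrast, for every design of rank $d$ there is a problem on which one explicit robustification has risk at most $2\sigma^2$, while every convex penalty, however it is tuned, has squared error of order $d\sigma^2$ (Theorem \ref{gap}).

\item We give explicit uncertainty sets for least squares over an arbitrary symmetric cone (Theorem \ref{cone}). In the matrix setting they yield the truncated singular value decomposition itself, in place of a nuclear norm surrogate (Corollary \ref{pca}).
\end{enumerate}

Section 2 treats linear regression, Section 3 treats matrix estimation, and Section 4 concludes. Theorem \ref{main} is proved in the appendices.

\section{The range of robustification in linear regression}

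\subsection{Notation and basic properties}

Throughout, $X\in\R^{m\times n}$, $y\in\R^m$, and $\|\cdot\|$ is the Euclidean norm. We write $X'$ for the transpose, $X^+$ for the pseudoinverse and $\col X$ for the column space. All estimators are measurable. A norm is \emph{smooth} if it is differentiable away from $0$, and \emph{strictly convex} if its unit sphere contains no segment. The $\ell_p$ norms with $1<p<\infty$ have both properties.

An \emph{uncertainty set} is a nonempty compact set $\U\subseteq\R^{m\times n}$. It may depend on $X$, but never on $y$. It is a \emph{norm ball} if it is convex, symmetric and has $0$ in its interior. Let $\Phi_\U(y,\beta)$ be the inner maximum in \eqref{rob}, and let $S_\U(y)$ be the set of minimizers. Replacing $\U$ by its convex hull does not change $\Phi_\U$.

Two facts are immediate. First,
\begin{equation}\label{equiv}
S_\U(cy)=c\,S_\U(y)\qquad(c\ne0).
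\end{equation}
Accordingly we call $T$ \emph{scale equivariant} if $T(cy)=cT(y)$ for all real $c\neq 0$. Second, if $0\in\U$, then comparison with $\beta=0$ gives
\begin{equation}\label{nec}
g(y-X\hat\beta)\le g(y)\qquad\text{for all }\hat\beta\in S_\U(y).
\end{equation}

\subsection{Uncertain regression and earlier work}

\subsubsection*{Relation to equivalence results}
Since \cite{BC}, the correspondence with regularization has been developed for Wasserstein distributionally robust optimization \cite{BKM,SKE} and for adversarial training \cite{RZBS,SVR}. These works start from a given model of uncertainty and describe the resulting estimator. We start from the estimator and ask whether some uncertainty set produces it. We know of no earlier answer to this inverse question for \eqref{rob}.

\subsubsection*{Relation to inverse optimization}
Baes, Diehl and Necoara \cite{BDN} showed that every continuous control law solves some jointly convex parametric program; see also \cite{HGL}. This is the closest precedent for Theorem \ref{main}, and our proof also uses a convex lifting, namely the classical lifting of a Voronoi diagram. Their objective can be chosen freely. In \eqref{rob} the loss is fixed, the problem is homogeneous, and $y$ enters only through the residual. A norm ball must also contain the negative of each of its perturbations.

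\subsubsection*{Relation to the bias of convex penalties}
Convex penalties are biased on strong signals \cite{Bellec}, and for many priors they miss the Bayes error in high dimensions \cite{CM,TYR}. The usual remedy is a nonconvex penalty \cite{Zhang}, sometimes chosen so that the whole objective stays convex \cite{Sel}. Our results show that the bias can be removed within \eqref{rob}.

\subsection{Characterization of robust estimators}

Write $X=[x_0\ X_1]$ with $x_0\ne0$, and $\beta=(\tau,\gamma)\in\R\times\R^{n-1}$. We call $\tau$ the intercept and $\gamma$ the slopes, although $x_0$ may be any nonzero column.

\begin{definition}
An estimator $T:\R^m\to\R^{n-1}$ is a \emph{limit of robustifications} if there are uncertainty sets $\U_1,\U_2,\dots$ such that, for Lebesgue almost every $y$, the set $S_{\U_j}(y)$ is nonempty for large $j$ and
\[
\sup\{\|\gamma-T(y)\|:(\tau,\gamma)\in S_{\U_j}(y)\}\to0 .
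\]
\end{definition}

The definition concerns all solutions, so nothing is gained by breaking ties.

\begin{theorem}\label{main}
Let $m,n\ge2$.
\begin{enumerate}[(a)]
\item Let $g$ be smooth and strictly convex. Then $T$ is a limit of robustifications if and only if it agrees almost everywhere with a scale-equivariant estimator.
\item Let $g=\ell_2$, $\|x_0\|=1$, $X_1'x_0=0$ and $X_1\ne0$. Suppose that $T$ is scale equivariant and
\begin{equation}\label{shrink}
\ip{y-X_1T(y)}{X_1T(y)}\ge0\qquad\text{for all }y.
\end{equation}
Then $T$ is a limit of robustifications over norm balls. Moreover, the intercepts converge almost everywhere to the least squares intercept $\ip{x_0}{y}$.
\item Let $g$ be polyhedral, for instance $\ell_1$ or $\ell_\infty$, and let $m\ge2n+2$. Then some scale-equivariant estimator is not a limit of robustifications.
\end{enumerate}
\end{theorem}

Part (b) is the usual setting of an intercept and centered features. Inequality \eqref{shrink} says that scaling the fit down would not reduce the residual. It holds with equality for every method that selects a subspace and refits by least squares. It also holds for every minimizer of $\|y-X_1\gamma\|^2+h(\gamma)$ when $h(c\gamma)\le h(\gamma)$ for $c\in[0,1]$, whether or not $h$ is convex. Such methods are covered whenever their tuning is scale equivariant. Some restriction of this kind is needed for norm balls, because of \eqref{nec}.

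The proof rests on the next lemma. If $X+\U$ contains matrices of two very different sizes, then the small ones act as an objective and the large ones act as constraints.

\begin{lemma}\label{lin}
Let $g$ be differentiable at $y\ne0$. Let $\B$ and $\K_\eps$, $\eps\ge0$, be nonempty compact sets of matrices with $\K_\eps\to\K_0$ in Hausdorff distance as $\eps\downarrow0$. Let $X+\U_\eps$ be at Hausdorff distance $o(\eps)$ from $\conv(\eps\B\cup\K_\eps)$. Put
\[
b(\beta)=\min_{B\in\B}\ip{\nabla g(y)}{B\beta},\qquad
\psi(\beta)=\max_{K\in\K_0}g(y-K\beta)-g(y).
\]
Suppose that $\psi$ takes a negative value and that $b$ has a unique maximizer $\beta^\circ$ on $\{\psi\le0\}$. Then $S_{\U_\eps}(y)$ is nonempty for small $\eps$ and converges to $\beta^\circ$.
\end{lemma}

\begin{proof}
Uniformly for $\beta$ in bounded sets,
\[
\Phi_{\U_\eps}(y,\beta)-g(y)=\max\{-\eps b(\beta)+o(\eps),\ \psi(\beta)+o(1)\}.
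\]
Fix $\delta>0$. By compactness there is $\nu>0$ such that every $\beta$ with $\|\beta-\beta^\circ\|=\delta$ satisfies $\psi(\beta)\ge\nu$ or $b(\beta)\le b(\beta^\circ)-2\nu$. Since $\psi$ is convex and somewhere negative, there is a point $\beta_1$ strictly inside this sphere with $\psi(\beta_1)<0$ and $b(\beta_1)>b(\beta^\circ)-\nu$. For small $\eps$ the objective is smaller at $\beta_1$ than anywhere on the sphere. By convexity, minimizers exist and all lie inside the sphere.
\end{proof}

Both hypotheses on $T$ in part (b) disappear if we may append two artificial observations, each with its own coefficient.

\begin{cor}\label{all}
Let $g=\ell_2$ and let $T:\R^m\to\R^n$ be any estimator. There are numbers $\Lambda_j$ and norm balls $\U_j$ for the block diagonal design $\operatorname{diag}(1,1,X)$ with the following property. For almost every $y$, the last $n$ coordinates of the points of $S_{\U_j}(1,\Lambda_j,y)$ converge to $T(y)$.
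\end{cor}

\begin{proof}
At the response $(y_0,y_1,y)$ take the slopes $(y_1/2,\ y_0T(y/y_0))$ if $y_0\ne0$ and they satisfy \eqref{shrink}, and take $0$ otherwise. Theorem \ref{main}(b) applies. By \eqref{equiv}, convergence holds on a set of full measure that is invariant under scaling. So for almost every $\Lambda$ it holds at $(1,\Lambda,y)$ for almost every $y$. There, \eqref{shrink} reads
\[
\Lambda^2/4+\ip{y-XT(y)}{XT(y)}\ge0 .
\]
Choose such a $\Lambda_j$ so large that this fails with standard Gaussian probability at most $2^{-j}$. Then choose $\U_j$ so that the error exceeds $2^{-j}$ with probability at most $2^{1-j}$, and apply the Borel--Cantelli lemma.
\end{proof}

In particular, the posterior mean for any prior is a limit of convex robust least squares problems.

\subsection{Statistical optimality of robustification}

From now on $g=\ell_2$, and we use no artificial observations. Suppose that $y=X\beta+\sigma z$ with $z\sim N(0,I_m)$.

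\begin{theorem}\label{risk}
Let $X$ have rank at least $2$, and let $T:\R^m\to\R^n$ be scale equivariant. For all $R,\eps>0$ there is a norm ball $\U$ such that every estimator $\hat\beta(y)\in S_\U(y)$ satisfies
\[
\E\|X\hat\beta-X\beta\|^2\le\E\|XT(y)-X\beta\|^2+(\tfrac32+\eps)\sigma^2
\]
for all $(\beta,\sigma)$ with $\|X\beta\|\le R\sigma$.
\end{theorem}

\begin{proof}
An invertible linear change of the variable $\beta$ carries norm balls to norm balls and preserves fitted values. So we may assume that $X$ is as in Theorem \ref{main}(b). Let $P_1$ be the orthogonal projection onto $\col X_1$, and let
\[
D(y)=\{v\in\col X_1:\ \|v\|^2\le\ip{y}{v}\}.
\]
This is the ball in $\col X_1$ with diameter $[0,P_1y]$. Let $v(y)$ be its point nearest to $P_1XT(y)$. The slopes $X_1^+v(y)$ are scale equivariant and satisfy \eqref{shrink}. Hence there are norm balls $\U_j$ whose fitted values converge almost everywhere to
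\[
\theta^\circ(y)=\ip{x_0}{y}x_0+v(y).
\]

Let $e_j(y)$ be the largest distance from $\theta^\circ(y)$ to a point of $XS_{\U_j}(y)$. It is homogeneous in $y$, so we may take $\sigma=1$. We have $\|\theta^\circ(y)\|\le\|y\|$, so \eqref{nec} gives $e_j(y)\le3\|y\|$. The densities of $N(\theta,I)$ with $\|\theta\|\le R$ are bounded by one multiple of the density of $N(0,2I)$. By dominated convergence, $\E e_j^2\to0$ uniformly over these $\theta$. It therefore suffices to bound the risk of $\theta^\circ$.

The intercept contributes $1$ to this risk. Put $\theta_1=P_1X\beta$, $w=P_1XT(y)$ and $e=w-v(y)$. Because $v(y)$ is a projection onto a convex set, $\ip{e}{\theta_1-v(y)}\le\|e\|\dist(\theta_1,D(y))$. Therefore
\[
\|v(y)-\theta_1\|^2=\|w-\theta_1\|^2-\|e\|^2+2\ip{e}{\theta_1-v(y)}
\le\|w-\theta_1\|^2+\dist(\theta_1,D(y))^2 .
\]
The distance vanishes if $\theta_1=0$. Otherwise let $u=\theta_1/\|\theta_1\|$ and $\zeta=\ip{z}{u}$. The ball $D(y)$ contains the segment from $0$ to $(\|\theta_1\|+\zeta)u$. So the distance is at most $\max(-\zeta,0)$, whose second moment is $\frac12$. Finally, $\|w-\theta_1\|\le\|XT(y)-X\beta\|$.
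\end{proof}

\begin{cor}\label{minimax}
Let $X$ have rank at least $2$, and let $\Gamma\subseteq\col X$ be bounded with $\Gamma=-\Gamma$. Consider the parameter space $\{(\beta,\sigma):X\beta/\sigma\in\Gamma\}$ and the loss $\|X\hat\beta-X\beta\|^2/\sigma^2$. The infimum over norm balls of the maximal risk of \eqref{rob} exceeds the minimax risk over all estimators by at most $\frac32$.
\end{cor}

\begin{proof}
The problem is invariant under the abelian group of nonzero scalars, and the loss is convex. By the Hunt--Stein theorem \cite{Kiefer}, restricting to scale-equivariant estimators does not increase the minimax risk. Apply Theorem \ref{risk}.
\end{proof}

The set $\Gamma$ need not be convex, and no condition is placed on the design beyond its rank.

\subsection{Explicit uncertainty sets}

The sets behind Theorem \ref{main} are complicated. For important estimators much simpler ones are available. We begin with errors in the scale of each feature.

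\begin{example}\label{firm}
Let $X'X=I$ and $0<\rho<1$. Let $\U$ consist of all $XD+\Delta$, where $D$ is diagonal with $|D_{ii}|\le\rho$ and the columns of $\Delta$ have norm at most $\lambda$. Put $a=X'y$. By \cite[Theorem 1]{BC},
\[
\Phi_\U(y,\beta)=\Big(\|y-Xa\|^2+\sum_i\big(|a_i-\beta_i|+\rho|\beta_i|\big)^2\Big)^{1/2}+\lambda\|\beta\|_1 .
\]
Suppose that the square root has value $s>0$ at a solution. Then $\hat\beta_i$ minimizes $\frac12(|a_i-\beta_i|+\rho|\beta_i|)^2+\lambda s|\beta_i|$, so
\[
\hat\beta_i=\sign(a_i)\min\Big\{|a_i|,\ \frac{(|a_i|-t)_+}{1-\rho}\Big\},\qquad t=\frac{\lambda s}{1-\rho}.
\]
This is firm thresholding \cite{GB}, the estimator of the minimax concave penalty \cite{Zhang}. Large coefficients are not shrunk at all.
\end{example}

Scale uncertainty also works for general designs. Let $W=\col X$, and let $\C\subseteq W$ be a closed set that spans $W$ and is closed under multiplication by real scalars. For best subset selection, $\C$ is the union of the spans of $k$ columns of $X$. Let $\A$ be the set of unit vectors in $\C$, and put
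\[
N(v)=\max_{u\in\A}\ip{u}{v},\qquad N^*(\theta)=\max\{\ip{w}{\theta}:w\in W,\ N(w)\le1\}.
\]
Thus $N^*$ is the atomic norm on $W$ with unit ball $\conv\A$ \cite{CRPW}, and $N^*(\theta)=\|\theta\|$ for $\theta\in\C$. The points of $\C$ nearest to $v$ are the vectors $N(v)u$ for which $u$ attains the maximum in $N(v)$.

For $\rho,\lambda>0$ with $\kappa:=\rho+\lambda<1$, define the symmetric set
\[
\U_{\rho,\lambda}=\conv\{\pm(\rho I+\lambda uw')X:\ u\in\A,\ w\in W,\ N(w)\le1\}.
\]
The objective depends only on $\theta=X\beta$, and we denote it by $\Phi(\theta)$. Maximizing over $u$ and $w$ gives
\begin{equation}\label{closed}
\Phi(\theta)^2=\max_{\pm}\Big\{\|v_\pm\|^2+2\lambda N^*(\theta)N(v_\pm)+\lambda^2N^*(\theta)^2\Big\},
\qquad v_\pm=y-(1\pm\rho)\theta .
\end{equation}

\begin{theorem}\label{cone}
Let $\hat\theta$ be any minimizer of $\Phi$ on $W$.
\begin{enumerate}[(a)]
\item Suppose that $y$ has a unique nearest point $\theta^*\ne0$ in $\C$, as almost every $y$ does. Take $\rho=1-\eps$ and $\lambda=(1-\eta)\eps$. Then $\hat\theta\to\theta^*$ as first $\eps\downarrow0$ and then $\eta\downarrow0$.
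\item Let $\alpha=\min\{\rho,\ \lambda\kappa/(1-\rho\kappa)\}$. Suppose that $y=\theta^*+r$, where $\theta^*\ne0$ is a nearest point of $\C$ to both $\theta^*+r/\alpha$ and $\theta^*-r/\alpha$. Then $\hat\theta=\theta^*$.
\item Let $\rho=\lambda=\frac13$, and let $y=\theta_0+\xi$ with $\theta_0\in\C$. Then
\[
\|\hat\theta-\theta_0\|\le13\,\omega,\qquad \omega=\sup\{\ip{\xi}{v}:v\in\C+\C,\ \|v\|\le1\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We may assume that $X$ has independent columns. Apply Lemma \ref{lin} with $\B=\{(I-(1-\eta)uw')X\}$, for $u,w$ as above, and $\K_\eps=2X-\eps\B$. The constraint set is the ball $\{\theta\in W:\|\theta\|^2\le\ip{y}{\theta}\}$, and $\theta^*/2$ satisfies the constraint strictly. Up to a positive factor the objective is
\[
b(\theta)=\ip{y}{\theta}-(1-\eta)N(y)N^*(\theta),\qquad\text{with}\quad b(\theta^*)=\eta N(y)^2>0 .
\]
Since $b$ is positively homogeneous, every maximizer lies on the boundary of the ball. Since $b$ is concave, there is only one, say $\theta_\eta$. Hence $\hat\theta\to\theta_\eta$ as $\eps\downarrow0$.

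From $b(\theta_\eta)\ge b(\theta^*)$ and $\ip{y}{\theta}\le N(y)N^*(\theta)$ we get
\[
N^*(\theta_\eta)\ge N(y),\qquad \ip{y}{\theta_\eta}\ge(1-\eta)N(y)N^*(\theta_\eta).
\]
So for any limit point $\theta$ as $\eta\downarrow0$, the vector $\theta/N^*(\theta)$ maximizes $\ip{y}{\cdot}$ over $\conv\A$. By uniqueness, $\theta=c\theta^*$ with $c\ge1$. The constraint forces $c\le1$.

(b) For a matrix $D=\rho I+\lambda uw'$ as in $\U_{\rho,\lambda}$, average the two signs with weights $(1\pm\kappa)/2$. This gives
\begin{align}
\Phi(\theta)^2\ge Q_D(\theta)&:=\tfrac{1+\kappa}2\|y-\theta+D\theta\|^2+\tfrac{1-\kappa}2\|y-\theta-D\theta\|^2\notag\\
&\phantom{:}=\|y-\theta\|^2+\|D\theta\|^2+2\kappa\ip{y-\theta}{D\theta}.\label{avg}
\end{align}
The quadratic $Q_D$ is strictly convex, because $I-D$ and $I+D$ have no common null vector.

The hypothesis gives $\ip{r}{\theta^*}=0$ and, by convexity of $N$, $N(\theta^*+sr)=\|\theta^*\|$ for $|s|\le1/\alpha$. Since $1/\rho\le1/\alpha$, formula \eqref{closed} yields $\Phi(\theta^*)^2=\|r\|^2+\kappa^2\|\theta^*\|^2$. Let $P$ be the orthogonal projection onto $W$, and choose
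\[
s=\frac{1-\rho\kappa}{\lambda\kappa}\le\frac1\alpha,\qquad u=\frac{\theta^*}{\|\theta^*\|},\qquad w=\frac{\theta^*+sPr}{\|\theta^*\|}.
\]
Then $N(w)=1$, $D\theta^*=\kappa\theta^*$, $D'\theta^*=\kappa\theta^*+\lambda sPr$ and $D'r=\rho r$. It follows that $Q_D(\theta^*)=\Phi(\theta^*)^2$ and
\[
\tfrac12\nabla Q_D(\theta^*)=-r+\kappa D'\theta^*+\kappa D'r-\kappa^2\theta^*=-(1-\rho\kappa)(r-Pr).
\]
This vector is orthogonal to $W$. So $\theta^*$ is the unique minimizer of $Q_D$ on $W$, and hence of $\Phi$.

(c) Write $\hat\theta=\E a$, where $a=N^*(\hat\theta)u$ for a random $u\in\A$. Put $V=\E\|a-\hat\theta\|^2$. In \eqref{avg} choose $w$ with $\ip{w}{\hat\theta}=N^*(\hat\theta)$, so that $D\hat\theta=\rho\hat\theta+\lambda a$. Taking expectations gives
\begin{equation}\label{low}
\Phi(\hat\theta)^2\ge\kappa^2\|y\|^2+(1-\kappa^2)\|y-\hat\theta\|^2+\lambda^2V .
\end{equation}

For an upper bound, let $\theta_1$ be the projection of $y$ onto the span of $\theta_0$, and let $r_1=y-\theta_1$. Then $r_1\perp\theta_1$, $\|r_1\|\le\|\xi\|$ and $\|\theta_1-\theta_0\|\le\omega$. In particular $|\ip{r_1}{v}|\le2\omega\|v\|$ for $v\in\C+\C$. The worst perturbation at $\theta_1$ has the form $\pm(\rho\theta_1+\lambda a_1)$ with $a_1\in\C$ and $\|a_1\|=\|\theta_1\|$. With $e=a_1-\theta_1$ we obtain
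\begin{align*}
\Phi(\theta_1)^2&\le\|r_1\|^2+\kappa^2\|\theta_1\|^2-\rho\lambda\|e\|^2+4\lambda\omega\|e\|\\
&\le\kappa^2\|y\|^2+(1-\kappa^2)\|\xi\|^2+4\lambda\omega^2/\rho .
\end{align*}
Compare this with \eqref{low} and insert $\rho=\lambda=\frac13$. The result is
\[
5\|\hat\theta-\theta_0\|^2+V\le10\ip{\xi}{\hat\theta-\theta_0}+36\omega^2 .
\]
Let $Z^2=\E\|a-\theta_0\|^2=\|\hat\theta-\theta_0\|^2+V$. Then $\ip{\xi}{\hat\theta-\theta_0}=\E\ip{\xi}{a-\theta_0}\le\omega Z$. Hence $Z^2\le10\omega Z+36\omega^2$, and so $Z\le13\omega$.
\end{proof}

For best subset selection, part (a) recovers the fitted values for every design. With $\rho=\lambda=\frac13$, part (c) and a union bound over supports give the rate $\sigma^2k\log(en/k)$ at every signal strength, without knowledge of $\sigma$. Suppose also that the true mean lies in only one of the subspaces forming $\C$. Then by part (b) the fit equals least squares on the true subspace once the noise is small enough. This last statement holds for arbitrarily small $\rho$ and $\lambda$.

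\subsection{Statistical non-equivalence of robustification and regularization}

We now compare with regularization in a generous sense. Let $h:\R^n\to\R\cup\{\infty\}$ be convex. The \emph{path} of $h$ at $y$ consists of all $\hat\beta$ with $h(\hat\beta)<\infty$ that minimize $\|y-X\beta\|$ subject to $h(\beta)\le h(\hat\beta)$. It contains the solutions of the penalized, square-root and constrained forms for all positive values of the tuning parameter. On the path,
\begin{equation}\label{path}
\ip{y-X\hat\beta}{X\beta-X\hat\beta}\le0\qquad\text{whenever }h(\beta)\le h(\hat\beta).
\end{equation}

\begin{theorem}\label{gap}
There is an absolute constant $C$ with the following property. Let $X$ have rank $d\ge1$, let $R\ge C\sqrt{\log(2d)}$, and let $\Theta=\{\pm R\sigma\}^d$ in an orthonormal basis of $\col X$. Observe $y=\theta+\sigma z$ with $\theta\in\Theta$.
\begin{enumerate}[(a)]
\item Let $\C$ consist of the multiples of sign vectors. Then robustification over $\U_{1/3,1/3}$ satisfies $\E\|\hat\theta-\theta\|^2\le2\sigma^2$ for every $\theta\in\Theta$.
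\item For every convex $h$ there is $\theta\in\Theta$ such that, with probability at least $1-e^{-d/40}$, every point on the path of $h$ satisfies $\|X\hat\beta-\theta\|^2>d\sigma^2/100$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\sigma=1$. Only the component of $z$ in $\col X$ matters, so we work in $\R^d$.

(a) Here $N(v)=\|v\|_1/\sqrt d$ and $\alpha=2/7$. By symmetry let $\theta=R\mathbf 1$. Let $\bar z$ be the mean of the coordinates of $z$, and put $\theta^*=(R+\bar z)\mathbf 1$ and $r=z-\bar z\mathbf 1$. If $\|z\|_\infty\le R/8$, then $\|r\|_\infty\le R/4\le\alpha(R+\bar z)$. So both vectors $\theta^*\pm r/\alpha$ are nonnegative, and Theorem \ref{cone}(b) gives $\hat\theta=\theta^*$. Note that $\E\|\theta^*-\theta\|^2=1$.

The complementary event has probability at most $2de^{-R^2/128}$. On it, $\|\hat\theta-\theta\|\le13\|z\|$ by Theorem \ref{cone}(c). By the Cauchy--Schwarz inequality it contributes at most $1$ when $C$ is large.

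(b) Let $\delta=\sqrt d/10$. For $\theta\in\Theta$ let $I_\theta$ be the set of real $c$ for which some $\beta$ has $h(\beta)\le c$ and $\|X\beta-\theta\|\le\delta$. Each $I_\theta$ is closed upwards, so these finitely many sets are nested. Choose $\theta$ with the smallest one. By symmetry we may take $\theta=-R\mathbf 1$.

Suppose that a point on the path has $\|X\hat\beta-\theta\|\le\delta$, and let $r=y-X\hat\beta$. Then $h(\hat\beta)\in I_{\theta'}$ for every $\theta'\in\Theta$. So \eqref{path} gives $\ip{r}{\theta'-\theta}\le2\delta\|r\|$. Taking $\theta'$ with the signs of $r$ and using $R\ge2$, we get $\sum_i(r_i)_+\le\delta\|r\|/2$. Since $\|r-z\|\le\delta$, it follows that
\[
G(z):=\sum_i(z_i)_+-\frac{\sqrt d}{20}\|z\|\le0.105\,d .
\]
The function $G$ is $1.05\sqrt d$-Lipschitz and has mean at least $0.345\,d$. By Gaussian concentration this event has probability at most $\exp(-(0.24/1.05)^2d/2)\le e^{-d/40}$.
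\end{proof}

The gap has the largest possible order, since ordinary least squares has risk $d\sigma^2$. The robust problem in part (a) is tractable, because $N$ and $N^*$ in \eqref{closed} are multiples of the $\ell_1$ and $\ell_\infty$ norms. Table \ref{tab} collects the results of this section.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}\hline
Loss & Method & Result\\\hline\hline
$\ell_p$, $1<p<\infty$ & robust, any set & limits are exactly the scale-equivariant slopes\\\hline
$\ell_1$, $\ell_\infty$ & robust, any set & strictly fewer limits if $m\ge2n+2$\\\hline
$\ell_2$ & robust, norm ball & within $\frac32\sigma^2$ of minimax (Corollary \ref{minimax})\\\hline
$\ell_2$ & robust, $\U_{\rho,\lambda}$ & least squares over any symmetric cone in the limit\\\hline
$\ell_2$ & any convex penalty & can lose order $d\sigma^2$\\\hline
\end{tabular}
\caption{What robustification and convex regularization attain, for a design of rank $d$.}
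\label{tab}
\end{table}

\section{The range of robustification in matrix estimation}

\subsection{Model of uncertainty}

For a data matrix $Y\in\R^{m\times n}$, the model of \cite{BC} is
\begin{equation}\label{mat}
\min_Z\ \max_{\Delta\in\U}\ \|Y-Z-\Delta(Z)\|_F ,
\end{equation}
where $\U$ is a set of linear maps on $\R^{m\times n}$. In matrix completion the norm is taken over the observed entries only. After vectorization both are instances of \eqref{rob}.

\subsection{Matrix completion}

Suppose that at least two entries are observed. Let one observed position play the role of the intercept, and let $E$ be the set of the other observed positions. The design is then as in Theorem \ref{main}(b). Consider any scale-equivariant completion method $T$ with
\[
\sum_{(i,j)\in E}(Y_{ij}-T_{ij})T_{ij}\ge0 .
\]
On all positions but the chosen one, including the unobserved positions, $T$ is a limit of robust completion problems over norm balls. A rank-constrained least squares fit on $E$ satisfies the inequality with equality.

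\subsection{Principal Component Analysis}

In \cite{BC}, robustification leads to nuclear norm and other Schatten norm penalties. We can obtain the rank-constrained problem itself.

Fix $1\le k<\min(m,n)$, and let $\C$ be the set of matrices of rank at most $k$. Let $\mu_1\ge\mu_2\ge\cdots$ be the singular values of $Y\ne0$, and let $Y_k$ be its truncated singular value decomposition. Here $N$ is the Euclidean norm of the $k$ largest singular values, and $N^*$ is the spectral $k$-support norm \cite{AFS,MPS,GG}. Both are computed from the singular values, so the convex objective \eqref{closed} can be evaluated efficiently. The set $\U_{\rho,\lambda}$ is a norm ball, since it spans all linear maps.

\begin{cor}\label{pca}
Let $0<\eps<\frac12$. The unique solution of \eqref{mat} is $Y_k$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\U=\U_{1-\eps,\ \eps(1-\eps)}$ and $\mu_{k+1}\le(1-2\eps)\mu_k$;
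\item $\U=\U_{\eps,\eps}$ and $\mu_{k+1}\le2\eps^2\mu_k$.
\end{enumerate}
In neither case is there a convex penalty whose path contains $Y_k$ for all such $Y$.
\end{cor}

\begin{proof}
The matrices $Y_k\pm(Y-Y_k)/\alpha$ have singular values $\mu_1,\dots,\mu_k$ and $\mu_i/\alpha$ for $i>k$. So Theorem \ref{cone}(b) applies when $\mu_{k+1}\le\alpha\mu_k$. In case (a),
\[
\frac{\lambda\kappa}{1-\rho\kappa}=\frac{(1-\eps)(1-\eps^2)}{1+\eps-\eps^2}\ge1-2\eps,
\]
so $\alpha\ge1-2\eps$. In case (b), $\alpha=\min\{\eps,\ 2\eps^2/(1-2\eps^2)\}\ge2\eps^2$.

For the last claim, let $E_i$ have a single $1$ in position $(i,i)$. Put $Z_1=E_1+\dots+E_k$ and $Z_2=Z_1-E_k+E_{k+1}$. Given $h$, we may assume by symmetry that $h(Z_2)\le h(Z_1)$. For $Y=Z_1+aE_{k+1}$ with small $a>0$ we have $Y_k=Z_1$. But $\ip{Y-Z_1}{Z_2-Z_1}=a>0$, which violates \eqref{path}.
\end{proof}

\section{Conclusion}

The agreement between robustification and convex regularization is a feature of particular uncertainty sets. When the set is free, robust regression can approximate any scale-equivariant estimator of the slopes, and norm balls bring it within $\frac32\sigma^2$ of the minimax risk. The design of uncertainty sets is therefore a more powerful tool than the design of convex penalties. For the same reason, the mere existence of a robust interpretation says little about an estimator. The information lies in the size and shape of the set.

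Our results have limits. The sets in Theorem \ref{main} allow perturbations as large as $X$ and may be very complex, and Theorem \ref{risk} assumes a bounded signal-to-noise ratio. The sets of Theorem \ref{cone} are explicit and need no such bound, but for a general design evaluating $N$ amounts to solving best subset selection. We claim no faster algorithm for that problem. Finally, for norm balls we have the sufficient condition \eqref{shrink} and the necessary condition \eqref{nec}. An exact description of their limits remains open.

\section*{Appendix A}

\begin{proof}[Proof of Theorem \ref{main}, parts (a) and (b)]
Suppose that $T$ is a limit of robustifications. By \eqref{equiv}, the set of $y$ at which the slopes converge to a point is invariant under scaling, and the limit is scale equivariant there. Extending it by $0$ proves the ``only if'' statement. We prove the ``if'' statement and part (b) together, for a scale-equivariant $T$.

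\medskip\noindent\emph{Step 1: coordinates.}
For $y\ne0$ let $s(y)=\ip{\nabla g(y)}{x_0}$. By strict convexity, $g$ has a unique minimizer on each line parallel to $x_0$, and $s$ can vanish only there. So $s\ne0$ almost everywhere.

If $s(y)>0$, the convex function $\tau\mapsto g(y-2\tau x_0)$ has negative derivative at $0$. Therefore
\[
\{\tau:\ g(y-2\tau x_0)\le g(y)\}=[0,t(y)]\quad\text{for some }t(y)>0,
\]
and the inequality is strict in the interior of the interval. Put $t(y)=-t(-y)$ if $s(y)<0$. Then $t$ is scale equivariant. In case (b), $t(y)=\ip{x_0}{y}$.

Let $H=\{\eta\in\R^m:\ip{\eta}{x_0}=1\}$ and $\eta(y)=\nabla g(y)/s(y)\in H$. The map $\eta$ is invariant under scaling of $y$. Since $g$ is smooth and strictly convex, $y\mapsto\nabla g(y)/\|\nabla g(y)\|$ is a homeomorphism of the Euclidean unit sphere. Hence $\eta$ is a homeomorphism from $\Sigma=\{y:\|y\|=1,\ s(y)>0\}$ onto $H$.

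\medskip\noindent\emph{Step 2: estimators that are piecewise constant in these coordinates.}
Fix $\eta_1,\dots,\eta_L\in H$, $\vartheta_1,\dots,\vartheta_L\in\R^{n-1}$ and $M>0$. Let $\B$ consist of the linear maps
\[
(\tau,\gamma)\mapsto\tau\big\{(M^2+M\|\eta_i\|^2)x_0-2M\eta_i\big\}-\ip{a}{\gamma-\tau\vartheta_i}\,x_0,
\qquad i\le L,\ \|a\|\le1 .
\]
Let $K(\tau,\gamma)=2\tau x_0$. In case (a) define
\[
\U_\eps=\conv(\eps\B\cup\{K\})-X .
\]
In case (b) define the norm ball
\[
\U_\eps=\conv\{\pm(A-X):A\in\eps\B\cup\{K\}\}+\{\Delta:\|\Delta\|_F\le\eps^2\}.
\]
These sets have the form required by Lemma \ref{lin}, with $\K_0=\{K\}$ in case (a) and $\K_0=\{K,\ 2X-K,\ 2X\}$ in case (b).

Let $y$ be such that $s(y)\ne0$ and $\eta=\eta(y)$ has a unique nearest point $\eta_j$ among the $\eta_i$. Write $t=t(y)$ and $\beta^\circ=(t,t\vartheta_j)$. In case (b) assume also that $q(t\vartheta_j)>0$, where $q(\gamma)=\ip{y-X_1\gamma}{X_1\gamma}$. We claim that, for every sufficiently large $M$, $S_{\U_\eps}(y)$ converges to $\beta^\circ$ as $\eps\downarrow0$. By \eqref{equiv} we may assume $s(y)>0$.

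Consider first the constraint $\psi\le0$. In case (a) it reads $0\le\tau\le t$. In case (b), the three values of $\|y-A\beta\|^2-\|y\|^2$ for $A\in\K_0$ are
\[
-4\tau(t-\tau),\qquad-4q(\gamma),\qquad-4\tau(t-\tau)-4q(\gamma).
\]
So the constraint reads $0\le\tau\le t$ and $q(\gamma)\ge0$. In both cases $\beta^\circ$ is feasible and $\psi(t/2,t\vartheta_j)<0$.

Next consider the objective. Since $\nabla g(y)=s(y)\eta$ and $\ip{\eta}{x_0}=1$,
\[
\frac{b(\tau,\gamma)}{s(y)}=\min_{i\le L}\big\{\tau c_i-\|\gamma-\tau\vartheta_i\|\big\},
\qquad c_i=M^2-M\|\eta\|^2+M\|\eta-\eta_i\|^2 .
\]
For all large $M$ we have $c_j>0$ and $c_i-c_j\ge\|\vartheta_i-\vartheta_j\|$ for every $i$. The second inequality gives $b(\beta^\circ)=s(y)\,tc_j$. By the first, every feasible point satisfies
\[
b(\tau,\gamma)/s(y)\le\tau c_j-\|\gamma-\tau\vartheta_j\|\le tc_j,
\]
and the last inequality is strict unless $(\tau,\gamma)=\beta^\circ$. Lemma \ref{lin} now proves the claim.

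\medskip\noindent\emph{Step 3: approximation.}
Equip $\R^m$ with the standard Gaussian measure. By the Borel--Cantelli lemma it suffices to find, for each $\delta>0$, an uncertainty set whose solutions exist and lie within $\delta$ of $(t(y),T(y))$ outside a set of measure $\delta$.

In case (b), $q$ is concave and $q(\frac12X_1^+y)=\frac14\|X_1X_1^+y\|^2>0$ for almost every $y$. Replacing $T(y)$ by $(1-\nu)T(y)+\frac\nu2X_1^+y$ with small $\nu>0$, we may therefore assume that \eqref{shrink} is strict almost everywhere.

The ratio $T/t$ is invariant under scaling, so it is a measurable function on $\Sigma$. By Lusin's theorem it is a limit in measure of continuous functions. By Step 1 these have the form $f\circ\eta$ with $f$ continuous on $H$.

Draw $\eta_1,\eta_2,\dots$ independently from a nondegenerate Gaussian distribution on $H$. Almost surely the sequence is dense. By Fubini's theorem, almost surely the distances $\|\eta(y)-\eta_i\|$ are also distinct for almost every $y$. Fix a sequence with both properties, and put $\vartheta_i=f(\eta_i)$. As $L\to\infty$, the value $\vartheta_j$ at the nearest point tends to $f(\eta(y))$.

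We can thus choose $f$ and $L$ so that, outside a set of measure $\delta/2$, the hypotheses of Step 2 hold and $\|t(y)\vartheta_j-T(y)\|\le\delta/2$. Choose $M$ large enough for all remaining $y$ outside a set of measure $\delta/4$. Then choose $\eps$ so small that, outside a further set of measure $\delta/4$, solutions exist and lie within $\delta/2$ of $\beta^\circ$. The resulting $\U_\eps$ is the required set.
\end{proof}

\section*{Appendix B}

\begin{proof}[Proof of Theorem \ref{main}, part (c)]
Write $g(v)=\max_{a\in F}\ip{a}{v}$ with $F$ finite. Fix an uncertainty set $\U$, and define the convex functions $f_a(\beta)=\max_{\Delta\in\U}\ip{-a}{(X+\Delta)\beta}$. For $J,J'\subseteq F$ put
\begin{align*}
V_J(y)&=\inf_\beta\max_{a\in J}\{\ip{a}{y}+f_a(\beta)\},\\
G_{J,J'}(y)&=\sup\{\gamma_1:\ \ip{a}{y}+f_a(\tau,\gamma)\le V_J(y)\text{ for all }a\in J'\}.
\end{align*}
The optimal value of \eqref{rob} is $V_F(y)$. Suppose that $S_\U(y)$ is nonempty and that the supremum $G(y)$ of the first slope over it is finite.

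For each $c<V_F(y)$, the convex sets $\{\beta:\ip{a}{y}+f_a(\beta)\le c\}$ have no common point. By Helly's theorem, some $n+1$ of them have none. As $F$ is finite, $V_J(y)=V_F(y)$ for some $J$ with $|J|\le n+1$.

Apply Helly's theorem again, to the sets at level $V_F(y)$ together with a half-space $\{\gamma_1\ge c\}$, $c>G(y)$. A subfamily with no common point must include the half-space. Hence $G(y)=G_{J,J'}(y)$ for some $J'$ with $|J'|\le n$.

The function $G_{J,J'}$ depends on $y$ through at most $2n+1<m$ linear forms. So it is constant on all lines in some direction.

Now take $T(y)=(\sign(y_1)\|y\|,0,\dots,0)$, which is scale equivariant. Consider the points of the unit ball at which $|G_{J,J'}-T_1|\le\delta$, ignoring the null set $\{y_1=0\}$. Among those lying on one line in that direction, $\|y\|$ varies by at most $2\delta$, and so $\|y\|^2$ varies by at most $4\delta$. They therefore occupy length at most $4\sqrt\delta$.

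Summing over the pairs $(J,J')$, the part of the unit ball on which $|G-T_1|\le\delta$ has volume at most $C\sqrt\delta$, where $C$ does not depend on $\U$. If $T$ were a limit of robustifications, this volume would tend to that of the unit ball. For small $\delta$ this is a contradiction.
\end{proof}

\end{document}
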